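\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\dist}{\operatorname{dist}}

\title{On curved cracks in three-dimensional conductors and elastic bodies:
logarithmic stability from one or two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a curved crack in a three-dimensional body from static measurements on an arbitrary open part of the boundary. The crack is a $C^{1,1}$ surface of any topology. It is either insulating, in a homogeneous conductor, or traction-free, in a homogeneous anisotropic elastic solid. We prove that two currents, respectively one load, drawn at random determine the crack with logarithmic stability. The estimate holds with probability as close to one as we wish, and its constants do not depend on the crack. We also show that finitely many fixed inputs, whose number depends only on the a priori data, give the same estimate for all cracks at once. A logarithmic rate is the best possible.
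\end{abstract}

\noindent{\sf Keywords.} Inverse crack problem; anisotropic elasticity; stress intensity factor; Runge approximation; random measurements; logarithmic stability.

\smallskip
\noindent{\sf 2020 AMS subject classifications.} 35R30 (35J57, 35B35, 74G75)

\section{Introduction}
This paper deals with the detection of a crack hidden in a bounded body $\Omega\subset\R^3$. The crack is a compact surface $\sigma\subset\Omega$ with edge $\partial\sigma$. An input $g$ applied on $\partial\Omega$ produces a field $u$ which solves
\begin{equation}\label{bvp}
\begin{cases}
\operatorname{div}(\A\nabla u)=0&\text{in }\Omega\setminus\sigma,\\
(\A\nabla u)n=0&\text{on both faces of }\sigma,\\
(\A\nabla u)n=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $n$ is the unit normal. We treat two models together. In the first, $u$ is an electric potential, $\A$ is the identity and $g$ is a current. In the second, $u$ is a displacement, $\A$ is a constant elasticity tensor and $g$ is a traction. We call $g$ a load in both cases.

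Our purpose is to bound the Hausdorff distance between two cracks by the discrepancy $\varepsilon$ between the fields that \emph{finitely many} loads produce on an open set $\Gamma\subset\partial\Omega$.

For plane conductors this question is settled. Two currents determine the crack \cite{FV}, and they do so with logarithmic stability \cite{A93,Ro}; see the survey \cite{BV}. In three dimensions, Alessandrini and DiBenedetto \cite{AD} dealt with insulating cracks that lie in a plane. For curved ones, Eller \cite{El} proved uniqueness, and Alessandrini and Sincich \cite{AS} proved logarithmic stability, allowing also an unknown impedance. Both results use infinitely many measurements. The determination of a curved insulating crack by finitely many currents is Problem 4.1 in Alessandrini's list \cite{A20}. In elasticity, planar cracks are identified in \cite{ABB}, and stability for a segment in a plane body is proved in \cite{BFV}. We know of no stability estimate from finitely many measurements for non-planar cracks in either model.

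We prove the estimate
\begin{equation}\label{intro}
\dH(\sigma,\ts)\le C\,|\log\varepsilon|^{-s}\qquad(\varepsilon\text{ small})
\end{equation}
for cracks satisfying an a priori $C^{1,1}$ bound. They may have several components, holes and handles, and need not be orientable. The exponent $s>0$ depends only on $\A$. There are two versions.
\begin{enumerate}[(I)]
\item Take any two currents, or any single elastic load, and add a nondegenerate Gaussian perturbation supported in $\Gamma$, however small. For every $\eta>0$ there is a constant $C$ such that, for each $\sigma$, with probability at least $1-\eta$, the estimate \eqref{intro} holds for all $\ts$ (Theorem \ref{main1}).
\item There is a number $N$, depending only on the a priori data, such that $N$ fixed loads give \eqref{intro} for all pairs $\sigma,\ts$ (Theorem \ref{main2}).
\end{enumerate}
The number of measurements in (I) cannot be reduced, and no finite family of loads gives \eqref{intro} with $s>2$ (Section \ref{sec:opt}). The constants $C$ and $N$ come from compactness and are not explicit. We do not decide whether a fixed finite family of loads, independent of the a priori bounds, gives \eqref{intro} for all cracks.

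As in the work on cavities \cite{ABRV,MR}, we continue the Cauchy data up to the unknown surfaces and estimate the energy stored between them. Cracks present a further difficulty. If $\sigma$ is prolonged along a surface on which $(\A\nabla u)n=0$, the field does not change, and unique continuation does not exclude such surfaces. We therefore have to choose loads for which $u$ is singular along the whole edge. The singularity then locates the edge, much as corner singularities locate polygons in \cite{FI}. We also need a lower bound for the energy in small balls which is polynomial in the radius. In \cite{ABRV} this is supplied by a doubling inequality at the boundary. Here both properties follow from Runge approximation, carried up to the faces and the edge, and from small ball estimates for Gaussian variables.

The combination of Runge approximation with generic or random boundary data comes from hybrid imaging, where it is used to enforce interior constraints \cite{AC,Al}. Single random measurements are also the subject of the recent preprint \cite{single}, which we know only by its title.

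Section \ref{sec:not} describes the class of cracks. In Section \ref{sec:dir} we study \eqref{bvp}, with estimates that are uniform in this class. Section \ref{sec:inv} contains the uniqueness, stability and optimality results. The Appendix treats the half-plane crack.

\section{Notation and Basic Definitions}\label{sec:not}
Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain and $\Gamma$ is a nonempty open subset of $\partial\Omega$. We write $B_\rho(x)$ for open balls, $B_\rho=B_\rho(0)$, and $\|v\|_\rho$ for the quadratic mean of $v$ over $B_\rho$. The Hausdorff distance is $\dH$. A colon denotes the scalar product of matrices. We set $\Pi=\{y\in\R^3:\ y_3=0,\ y_1\le0\}$.

\subsection{Regularity of the cracks}
\begin{definition}
Let $r_0,E_0>0$. The class $\K$ consists of the nonempty compact surfaces $\sigma\subset\Omega$ with the following properties. Every component of $\sigma$ has a nonempty edge, and $\dist(\sigma,\partial\Omega)\ge r_0$. For each $P\in\sigma$ there are Cartesian coordinates with origin $P$ in which
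\begin{equation}\label{chart}
\sigma\cap B_{r_0}=\{x\in B_{r_0}:\ x_3=\psi(x_1,x_2),\ x_1\le\varphi(x_2)\}.
\end{equation}
Here $\psi(0)=0$, $\nabla\psi(0)=0$, $\varphi(0)\ge0$, $\varphi'(0)=0$, and $\nabla\psi$, $\varphi'$ are Lipschitz on $\R^2$, $\R$ with constant $E_0$.
\end{definition}
We call these coordinates the \emph{chart} of $\sigma$ at $P$, and an \emph{edge chart} if $P\in\partial\sigma$. The direction $e_3$ is called vertical. The jump $[u]$ is the upper trace of $u$ minus the lower one. The map
\[
y(x)=(x_1-\varphi(x_2),\ x_2,\ x_3-\psi(x_1,x_2))
\]
takes $\sigma$ locally onto $\Pi$. We put
\[
r(x)=\dist(x,\partial\sigma),\qquad \mathcal U=\{x\in\Omega:\ \dist(x,\partial\Omega)>r_0/2\}.
\]
Part (i) of the next lemma is the analogue for surfaces with edge of the relative graph property in \cite{ABRV}.

\begin{lemma}\label{geom}
There are $r_1\in(0,r_0/4)$ and $d_1,C>0$, depending on $r_0,E_0$, such that the following holds.
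\begin{enumerate}[(i)]
\item Let $\sigma,\ts\in\K$ and $d=\dH(\sigma,\ts)\le d_1$. Then $\dH(\partial\sigma,\partial\ts)\le Cd$. In every chart of $\sigma$, the set $\ts\cap B_{r_1}$ is contained in a $C^{1,1}$ graph $x_3=\tilde\psi(x_1,x_2)$. In an edge chart it has the form \eqref{chart} with functions $\tilde\psi,\tilde\varphi$. In $B_{r_1}$ the slopes of $\psi,\tilde\psi,\varphi,\tilde\varphi$ are at most $1/10$.
\item $(\K,\dH)$ is compact. If $\sigma_j\to\sigma$, then for large $j$ there are $C^1$ diffeomorphisms $\Phi_j$ of $\Omega$, equal to the identity near $\partial\Omega$, with $\Phi_j(\sigma)=\sigma_j$ and $\Phi_j\to\mathrm{id}$ in $C^1$.
\item $\Omega\setminus\sigma$ is connected for every $\sigma\in\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in\sigma$ and $\tilde P\in\ts$ be at distance $O(d)$. In $B_{\sqrt d}(P)$ each crack is within $O(d)$ of its tangent plane, and its projection on that plane contains a disc of radius $\sqrt d/4$. Hence the tangent planes at $P$ and $\tilde P$ form an angle $O(\sqrt d)$.

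If $P\in\partial\sigma$, then $\partial\ts$ meets $B_{20d}(P)$. Otherwise $\ts$ would pass within $2d$ of the point $(10d,0,0)$, whose distance from $\sigma$ exceeds $5d$. We can thus take $\tilde P\in\partial\ts$, and the same comparison shows that the tangent half-planes differ by a rotation of angle $O(\sqrt d)$. The implicit function theorem gives (i).

Compactness follows from the theorems of Blaschke and Arzel\`a--Ascoli. Distinct components are uniformly separated and edges converge, so every component of a limit has an edge. Let $\sigma_j\to\sigma$. Project $\sigma_j$ onto a slight prolongation of $\sigma$ along a fixed smooth transversal line field, and then adjust the image in a collar of the edge. By the above bounds on the angles, this gives diffeomorphisms $\iota_j:\sigma\to\sigma_j$ which tend to the inclusion in $C^1$. Extending $\iota_j-\mathrm{id}$ to $\Omega$ with compact support yields $\Phi_j$.

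Finally, a path that crosses $\sigma$ can be diverted along one face, around the edge and back along the other face. This proves (iii).
\end{proof}

\section{The Direct Problem}\label{sec:dir}
\subsection{Assumptions and a priori data}
The field $u$ has values in $\R^m$, and $\A$ is a constant symmetric linear map on $m\times3$ matrices. We write $Tu=\A\nabla u$ and consider two cases.
\begin{itemize}
\item[(C)] $m=1$ and $\A$ is the identity. $\mathcal R$ is the space of constants, and $q_*=2$.
\item[(E)] $m=3$, and $\A$ vanishes on skew matrices and is positive definite on symmetric ones. $\mathcal R$ is the space of infinitesimal rigid displacements, and $q_*=1$.
\end{itemize}
For $U$ open, a \emph{solution in $U\setminus\sigma$} is a function $u\in H^1(U\setminus\sigma)$ such that $\int Tu:\nabla v=0$ for all $v\in H^1(U\setminus\sigma)$ vanishing near $\partial U$.

The space of loads $\mathcal X$ is the orthogonal complement of $\mathcal R$ in $L^2(\partial\Omega;\R^m)$. The loads vanishing outside $\Gamma$ form the subspace $\mathcal X_\Gamma$. We fix a sequence $(f_i)$ with dense span in $\mathcal X_\Gamma$ and $\sum\|f_i\|<\infty$.

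\begin{remark}
The a priori data are $\Omega$, $\Gamma$, $\A$, $r_0$, $E_0$ and $(f_i)$. Unless we say otherwise, the positive constants $c,C$ depend only on them.
\end{remark}

\subsection{Well-posedness and behaviour at the edge}
\begin{proposition}\label{wp}
For $\sigma\in\K$ and $g\in\mathcal X$ there is a unique $u=u^\sigma_g\in H^1(\Omega\setminus\sigma)$, orthogonal to $\mathcal R$ in $L^2(\Gamma)$, such that
\[
\int_{\Omega\setminus\sigma}Tu:\nabla v=\int_{\partial\Omega}g\cdot v\qquad\text{for all }v\in H^1(\Omega\setminus\sigma).
\]
It satisfies $\|u\|_{H^1(\Omega\setminus\sigma)}\le C\|g\|$. If $\sigma_j\to\sigma$, then $u_g^{\sigma_j}\circ\Phi_j\to u_g^\sigma$ in $H^1(\Omega\setminus\sigma)$.
\end{proposition}
\begin{proof}
The set $\Omega\setminus\sigma$ is a connected finite union of Lipschitz domains. By the inequalities of Poincar\'e and Korn, the form is coercive on the normalized functions. Composition with $\Phi_j$ transfers the problem for $\sigma_j$ to the same space, and the transferred forms converge in norm. This gives the convergence and a locally uniform bound. The bound is uniform because $\K$ is compact.
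\end{proof}

Full expansions at the edge of a fixed smooth crack are known \cite{CDD}. We need only the first terms, but uniformly in $\K$. The Appendix provides solutions $W_k$ in $\R^3\setminus\Pi$, linear in $k\in\R^m$, homogeneous of degree $1/2$, with $[W_k]=2|y_1|^{1/2}k$. Set
\[
\mathcal V=\{a+\mathbf By+W_k(y):\ a,k\in\R^m,\ (\A\mathbf B)e_3=0\},
\]
where $\A$ is written in the coordinates of the chart.

\begin{proposition}\label{edge}
In the chart of $\sigma\in\K$ at $P\in\partial\sigma$, let $u$ be a solution in $B_R\setminus\sigma$, with $R\le r_1$ and $M=\|u\|_R$. There is $p=a+\mathbf By+W_k\in\mathcal V$ such that $|a|+R|\mathbf B|+R^{1/2}|k|\le CM$ and
\begin{equation}\label{exp}
|u-p\circ y|+|x|\,|\nabla(u-p\circ y)|\le CM(|x|/R)^{5/4}
\end{equation}
whenever $|x|\le R/8$ and $r(x)\ge|x|/10$. At such points of $\sigma$,
\begin{equation}\label{jump}
\big|[u](x)-2r(x)^{1/2}k\big|\le CM(|x|/R)^{5/4}.
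\end{equation}
\end{proposition}
\begin{proof}
We use the scaling method of \cite{Si}. Pass to the variables $y$, dilate $\{|y|<R/2\}$ to $B_1$ and normalize $\|u\|_1\le1$. Then $u$ solves the analogous problem in $B_1\setminus\Pi$ for a tensor $\A(y)$ with $\A(0)=\A$ and Lipschitz constant at most $C$. Let $p_\rho$ be the $L^2(B_\rho)$ projection of $u$ on $\mathcal V$, and put $E(\rho)=\rho^{-5/4}\|u-p_\rho\|_\rho$. If $E\le\Theta$ at $\rho$ and at some $\rho'\in[\rho,2\rho]$, then
\begin{equation}\label{dyadic}
\text{the coefficient of degree $\gamma\in\{0,\tfrac12,1\}$ of $p_{\rho'}-p_\rho$ is at most }C\Theta\rho^{5/4-\gamma}.
\end{equation}

We claim that $E\le C$. Otherwise there are cracks, solutions $u_j$ and radii $\rho_j\to0$ such that $\Theta_j:=E_j(\rho_j)=\max_{[\rho_j,1]}E_j\to\infty$. We may assume that the frames of the charts converge. Put
\[
v_j(y)=\Theta_j^{-1}\rho_j^{-5/4}\,(u_j-p_{j,\rho_j})(\rho_jy).
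\]
Then $\|v_j\|_1=1$ and $v_j\perp\mathcal V$ in $L^2(B_1)$. Summing \eqref{dyadic}, we find that $\|v_j\|_\rho\le C\rho^{5/4}$ for $1\le\rho\le1/\rho_j$, and that the coefficients of $p_{j,\rho_j}$ are at most $C\Theta_j$. Hence $v_j$ solves the problem with tensor $\A_j(\rho_jy)$ and with a source in divergence form whose density is $O(\rho_j^{1/4})$ in $L^2_{\rm loc}$. By Caccioppoli's inequality and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to a solution $v$ in $\R^3\setminus\Pi$ with $\|v\|_\rho\le C\rho^{5/4}$ for $\rho\ge1$. Theorem \ref{model} gives $v\in\mathcal V$. This is impossible, since $v\perp\mathcal V$ and $\|v\|_1=1$.

By the claim and \eqref{dyadic}, $p_\rho$ has a limit $p$ as $\rho\to0$. Its coefficients are bounded, and $\|u-p\|_\rho\le C\rho^{5/4}$. Where $|y|$ and the distance from the edge are both comparable to $\rho$, the function $u-p$ solves a problem with source density $(\A-\A(y))\nabla p$, whose scaled $C^{1/2}$ norm is $O(\rho^{1/2})$. The interior and boundary Schauder estimates give \eqref{exp}. Since $|y_1|=r(x)(1+O(|x|))$ on $\sigma$, we also obtain \eqref{jump}.
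\end{proof}

The vector $k$ is the \emph{stress intensity factor} of $u$ at $P$. By \eqref{jump} it is linear in $u$, and it is uniquely defined once the upper side is chosen. For $u=u_g^\sigma$ we denote it by $k^\sigma_g(P)$.

\begin{corollary}\label{reg}
Let $u=u^\sigma_g$ and $\|g\|\le1$. For $x,x'\in\mathcal U\setminus\sigma$,
\begin{equation}\label{upper}
|u(x)|\le C,\qquad|\nabla u(x)|\le\frac{C}{r(x)^{1/2}},\qquad
|\nabla u(x)-\nabla u(x')|\le\frac{C|x-x'|^{1/2}}{r(x)},
\end{equation}
the last inequality holding if $|x-x'|\le r(x)/2$ and the segment $[x,x']$ misses $\sigma$. In the chart at $P\in\partial\sigma$,
\begin{equation}\label{lower}
|\nabla u(\pm te_3)|\ge c\,|k_g^\sigma(P)|\,t^{-1/2}-C,\qquad 0<t\le r_1/8.
\end{equation}
Along short arcs of the edge, $k_g^\sigma$ is H\"older continuous with exponent $3/4$. Up to the choice of sign, $k^\sigma_g(P)$ is jointly continuous in $(\sigma,P,g)$.
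\end{corollary}
\begin{proof}
Away from the edge, \eqref{upper} is the Schauder estimate. Near the edge, apply \eqref{exp} at the nearest edge point, and then the Schauder estimate to $u-a$. Inequality \eqref{lower} follows from \eqref{exp} and \eqref{W}.

If $P,P'\in\partial\sigma$ are at distance $\rho$, write \eqref{jump} for both of them at the point $x$ with $y(x)=(-\rho,0,0)$. This gives $|k(P)-k(P')|\le C\rho^{3/4}$. If $\sigma_j\to\sigma$ and $P_j\to P$, the transferred jumps converge in $L^2(\sigma)$ by Proposition \ref{wp}. Averaging \eqref{jump} over a patch at distance $\rho$ from $P$, we get $\limsup|k_g^{\sigma_j}(P_j)-k_g^\sigma(P)|\le C\rho^{3/4}$ for every small $\rho$. The dependence on $g$ is linear and uniformly bounded.
\end{proof}

\subsection{Runge approximation and lower bounds}
Let $\mathcal J$ be the finite-dimensional space of the fields $Th$, where $h$ is a polynomial solution of $\operatorname{div}Th=0$ of degree at most three. For $x\in\Omega\setminus\sigma$, the Taylor polynomial of degree two of $Tu(x+\cdot)$ belongs to $\mathcal J$. We call it $J_xu$.

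\begin{lemma}\label{onto}
Let $\sigma\in\K$ and $u=u^\sigma_g$. The following holds for linear maps of $g\in\operatorname{span}(f_i)$.
\begin{enumerate}[(i)]
\item For $P\in\partial\sigma$, the map $g\mapsto k_g^\sigma(P)$ is onto $\R^m$.
\item For $P\in\sigma\setminus\partial\sigma$, the map $g\mapsto[u](P)$ is not zero. Neither are the maps $g\mapsto Tu(P^\pm)$ given by the one-sided limits.
\item For $P\in\Omega\setminus\sigma$, the map $g\mapsto J_Pu$ is onto $\mathcal J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $P=0$ and $R$ so small that $\Omega\setminus(\sigma\cup\overline{B_R})$ is connected. We first show that every solution $h$ in $B_{2R}\setminus\sigma$ is a limit in $L^2(B_R)$ of functions in $u^\sigma_g+\mathcal R$. Let $z\in L^2(B_R)$ be orthogonal to all these functions. Since $z\perp\mathcal R$, there is $v\in H^1(\Omega\setminus\sigma)$, orthogonal to $\mathcal R$ in $L^2(\Gamma)$, such that
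\[
\int Tv:\nabla\phi=\int_{B_R}z\cdot\phi\qquad\text{for all }\phi\in H^1(\Omega\setminus\sigma).
\]
The choice $\phi=u^\sigma_{f_i}$ gives $\int_\Gamma f_i\cdot v=0$, so $v=0$ on $\Gamma$. The extension of $v$ by zero across $\Gamma$ solves the system and is therefore analytic. Thus $v=0$ outside $B_R$. Taking $\phi$ equal to $h$ near $\overline{B_R}$, we get $\int z\cdot h=\int Th:\nabla v=0$, as required.

The quantities in (i)--(iii) vanish on $\mathcal R$ and are continuous, on solutions, for the norm of $L^2(B_R)$. It therefore suffices to prove the statements for solutions defined in a small ball. Polynomials give (iii). A function equal to different constants on the two sides gives the first claim in (ii).

For (i), let $h_R$ be the solution in $\{|y|<R\}\setminus\sigma$ equal to $W_k\circ y$ on $|y|=R$. In the variables $y$, the energy estimate shows that $R^{-1/2}h_R(R\,\cdot)\to W_k$ in $H^1(B_1\setminus\Pi)$ as $R\to0$. By \eqref{jump}, used as in Corollary \ref{reg}, the stress intensity factor of $h_R$ tends to $k$. Letting $k$ run through a basis proves (i).

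For the rest of (ii), flatten the face and repeat the construction with $\mathbf By$ in place of $W_k$, where $(\A\mathbf B)e_3=0$ and $\A\mathbf B\neq0$. Such a matrix exists, because the first two columns of $\mathbf B$ can be chosen freely. By the Schauder estimate, $Th_R(P^\pm)\to\A\mathbf B$.
\end{proof}

\begin{proposition}\label{unif}
There are $N_0$ and $c_0>0$ such that, for all $\sigma\in\K$, $P\in\partial\sigma$ and $x\in\mathcal U\setminus\sigma$,
\[
\max_{i\le N_0}|k^\sigma_{f_i}(P)|\ge c_0,\qquad\max_{i\le N_0}|Tu^\sigma_{f_i}(x)|\ge c_0.
\]
\end{proposition}
\begin{proof}
The first bound follows from Lemma \ref{onto}(i), continuity and compactness. If the second fails, there are $\sigma_j\to\sigma$ and $x_j\to x$ such that $Tu_g^{\sigma_j}(x_j)\to0$ for every $g\in\operatorname{span}(f_i)$.

Suppose that $x\notin\partial\sigma$. If $x\in\sigma$, we may assume that all $x_j$ lie on the same side of $\sigma_j$. By \eqref{upper} and Proposition \ref{wp}, $Tu^\sigma_g(x)$, or the corresponding one-sided limit, vanishes for all $g$. This contradicts Lemma \ref{onto}.

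Suppose that $x\in\partial\sigma$. Let $P_j\in\partial\sigma_j$ be nearest to $x_j$, and put $\rho_j=|x_j-P_j|$. Along a subsequence, the charts at $P_j$ converge and $y(x_j)/\rho_j$ tends to a point $\hat y$ at unit distance from the edge of $\Pi$, possibly on a face. By \eqref{exp},
\[
\rho_j^{1/2}\,Tu_g^{\sigma_j}(x_j)\longrightarrow TW_k(\hat y),\qquad k=k_g^\sigma(x).
\]
By Lemma \ref{onto}(i), $TW_k(\hat y)=0$ for all $k\in\R^m$. This contradicts \eqref{W}.
\end{proof}

\section{The Inverse Problem: Uniqueness and Stability}\label{sec:inv}
We now ask: \emph{does the trace on $\Gamma$ of the fields produced by a few loads determine $\sigma$, and how stably?}

Given loads $\mathbf g=(g_1,\dots,g_q)$ and cracks $\sigma,\ts$, we write $u=(u_1,\dots,u_q)$ and $\tilde u$ for the two families of solutions, and $k(P)\in\R^{mq}$ for the stress intensity factors of $u$. The discrepancy of the data is
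\[
\varepsilon=\varepsilon(\sigma,\ts,\mathbf g)=\|u-\tilde u\|_{L^2(\Gamma)}.
\]
By \emph{random loads} we mean the family
\begin{equation}\label{random}
g_j=\bar g_j+\sum_{i\ge1}\xi_{ij}f_i,\qquad 1\le j\le q_*,
\end{equation}
where the $\xi_{ij}$ are independent standard Gaussian variables and the $\bar g_j\in\mathcal X$ are arbitrary fixed loads, which we add to the a priori data. Thus \eqref{random} consists of two currents in case (C) and of one traction in case (E). Its law does not depend on $\sigma$, $r_0$ or $E_0$. A continuous linear map which sends $\operatorname{span}(f_i)$ onto $\R^n$ sends $g_j$ to a nondegenerate Gaussian vector.

\subsection{Uniqueness}
We shall use a form of Bulinskaya's lemma, cf.\ \cite{AW}.

\begin{lemma}\label{bul}
Let $V(\tau)\in\R^n$, $0\le\tau\le1$, be Gaussian vectors with continuous and nondegenerate covariance, and let $V$ be almost surely H\"older continuous with exponent $\alpha$. If $\mathcal B\subset\R^n$ is an algebraic set of codimension $l>1/\alpha$, then almost surely $V$ does not meet $\mathcal B$.
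\end{lemma}
\begin{proof}
Suppose that the H\"older norm of $V$ is at most $M$ and that $V$ meets $\mathcal B$. Then, at some point of a grid of step $h$, $V$ lies in the ball of radius $M$ and within $Mh^\alpha$ of $\mathcal B$. This set has volume $O(h^{\alpha l})$ by \cite{Wo}, and the densities of $V(\tau)$ are uniformly bounded. The probability is therefore $O(h^{\alpha l-1})$. Let $h\to0$ and then $M\to\infty$.
\end{proof}

\begin{proposition}\label{as}
Let $\sigma\in\K$. For the random loads \eqref{random}, almost surely:
\begin{enumerate}[(i)]
\item $k(P)\ne0$ for all $P\in\partial\sigma$;
\item $[u]\ne0$ on a dense subset of $\sigma$;
\item there is no $C^{1,1}$ surface in $\Omega\setminus\sigma$ on which $(Tu_j)n=0$ for all $j\le q_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), cover the edge by short arcs and apply Lemma \ref{bul} with $\mathcal B=\{0\}$, $\alpha=3/4$ and $l=mq_*\ge2$. Its hypotheses hold by Corollary \ref{reg} and Lemma \ref{onto}(i). For (ii), apply Lemma \ref{onto}(ii) on a countable dense set.

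For (iii), define a function $F$ and a vector field $X_1$ by
\begin{align*}
&\text{(C)}\quad X_j=\nabla u_j,\quad F=\det(X_1,X_2,[X_1,X_2]),\\
&\text{(E)}\quad X_1=(Tu_1)e_1,\quad F=\det Tu_1,
\end{align*}
where $[X_1,X_2]$ is the Lie bracket. Put $F'=X_1\cdot\nabla F$. On a surface as in (iii), $F=0$ and $X_1$ is tangent, so $F'=0$ as well. The values $F(x)$ and $F'(x)$ are polynomials in $J_xu\in\mathcal J^{q_*}$. We check that their common zero set $\mathcal B$ has codimension at least two. It is enough to show that $F$ is irreducible over $\mathbb C$ and does not divide $F'$.

In case (E), $F$ is the determinant of a general symmetric matrix, which is irreducible. The field $\operatorname{diag}(1,1,x_1)$ is divergence free, and every affine strain is compatible, so this field belongs to $\mathcal J$. It has $F(0)=0$ and $F'(0)=1$.

In case (C), $F=(X_1\times X_2)\cdot(\mathbf H_2X_1-\mathbf H_1X_2)$, where the Hessians $\mathbf H_j$ are general trace-free symmetric matrices. This is linear in $(\mathbf H_1,\mathbf H_2)$. Its coefficients vanish simultaneously only if $X_1\times X_2=0$, a set of codimension two. Hence $F$ is irreducible. The harmonic pair $x_1$, $x_2+\frac12x_3(x_1^2-x_2^2)$ has $F=x_1(1-x_2x_3)$, so $F(0)=0$ and $F'(0)=1$.

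By Lemmas \ref{onto}(iii) and \ref{bul}, almost surely $J_xu\notin\mathcal B$ on every segment in $\Omega\setminus\sigma$ with rational endpoints. Every surface in $\Omega\setminus\sigma$ meets such a segment.
\end{proof}

\begin{theorem}\label{uniq}
Let $\sigma\in\K$. For the random loads \eqref{random}, almost surely $\varepsilon(\sigma,\ts,\mathbf g)>0$ for all $\ts\in\K\setminus\{\sigma\}$.
\end{theorem}
\begin{proof}
Assume the conclusions of Proposition \ref{as}, and let $\varepsilon=0$. Then $u=\tilde u$ in a component $G$ of $\Omega\setminus(\sigma\cup\ts)$ adjacent to $\Gamma$. If $\ts\not\subset\sigma$, then $G$ is a proper subset of the connected set $\Omega\setminus\sigma$, so $\partial G$ contains a point of $\ts\setminus\sigma$. A small ball about this point is cut by $\ts$ into at most two pieces, and one of them lies in $G$. Hence $(Tu)n=0$ on an open piece of $\ts\setminus\sigma$, against (iii). Thus $\ts\subset\sigma$ and $G=\Omega\setminus\sigma$. Now $[u]=0$ on the relatively open set $\sigma\setminus\ts$, which is empty by (ii).
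\end{proof}

\subsection{Stability estimate}
By compactness, Theorem \ref{uniq} will reduce the problem to cracks that are close to each other. For these the argument is deterministic and has three steps:
\begin{enumerate}[(a)]
\item we continue the Cauchy data along vertical rays that end on the cracks;
\item we compare the singularities of $u$ and $\tilde u$, which shows that the edges are close;
\item we compare upper and lower bounds for the energy of $u$ between the cracks.
\end{enumerate}

\begin{definition}
Let $0<\kappa<1$. The loads $\mathbf g$ are \emph{$\kappa$-admissible} for $\sigma$ if $\|\mathbf g\|\le1/\kappa$ and
\begin{align}
&|k(P)|\ge\kappa&&\text{for all }P\in\partial\sigma,\label{A1}\\
&\sup_{B_\rho(x)}|Tu|\ge\kappa\rho^4&&\text{whenever }\rho\le1\text{ and }B_\rho(x)\subset\mathcal U\setminus\sigma.\label{A2}
\end{align}
\end{definition}

In the next two propositions the constants may also depend on $\kappa$ and $q$. We recall the three spheres inequality: if $\operatorname{div}Tw=0$ in $B_{3\rho}$, then
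\begin{equation}\label{three}
\sup_{B_{2\rho}}|w|\le C\Big(\sup_{B_\rho}|w|\Big)^{\tau}\Big(\sup_{B_{3\rho}}|w|\Big)^{1-\tau},
\end{equation}
where $C$ and $\tau\in(0,1)$ depend only on $\A$. It follows from interior analyticity and the two-constants theorem; see \cite{Jo}.

Let $\dH(\sigma,\ts)\le d_1$ and fix a chart of $\sigma$. Every point $Q\in(\sigma\cup\ts)\cap B_{r_1/4}$ lies on one of the graphs of $\psi,\tilde\psi$. Put $e_Q=e_3$ if $Q$ is on or above the other graph, and $e_Q=-e_3$ otherwise. By Lemma \ref{geom},
\begin{equation}\label{ray}
\dist(Q+te_Q,\sigma\cup\ts)\ge t/2\qquad\text{for }0<t\le r_1/4.
\end{equation}

\begin{proposition}[Continuation from the Cauchy data]\label{cauchy}
There are $d_2\in(0,d_1]$ and $b=b(\A)>0$ such that, if $\dH(\sigma,\ts)\le d_2$, $\|\mathbf g\|\le1/\kappa$ and $\varepsilon\le1$, then for all $Q$ as above
\[
|\nabla(u-\tilde u)(Q+te_Q)|\le Ct^{-1}\varepsilon^{\,ct^b},\qquad0<t\le r_1/4.
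\]
\end{proposition}
\begin{proof}
Let $w=u-\tilde u$. Fix a ball $B$ of radius less than $r_0/2$, centred on $\Gamma$, with $B\cap\partial\Omega\subset\Gamma$. Extend $w$ by zero to $B\setminus\Omega$. Since the loads agree, $\operatorname{div}Tw$ is the distribution $\phi\mapsto\int_{\Gamma\cap B}w\cdot(T\phi)n$ in $B$. Its convolution $z$ with the fundamental solution, whose gradient is $O(|x|^{-2})$, satisfies $\|z\|_{L^1(B)}\le C\varepsilon$. The function $w-z$ solves the system in $B$. Its $L^1$ norm is at most $C$ in $B$ and at most $C\varepsilon$ in $B\setminus\Omega$. By \eqref{three} and interior estimates, $|w|\le C\varepsilon^c$ on a fixed ball $B'\Subset B\cap\Omega$.

Put $t_0=r_1/4$. By \eqref{ray}, Lemma \ref{geom}(iii) and the compactness of $\K$, the point $Q+t_0e_Q$ can be joined to the centre of $B'$ by a path at distance at least $r_2$ from $\sigma\cup\partial\Omega$, with $r_2>0$ depending only on the a priori data. Take $d_2\le r_2/2$. A bounded number of applications of \eqref{three} gives $|w|\le C\varepsilon^c$ on $B_{t_0/8}(Q+t_0e_Q)$.

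Now let $t_j=(7/8)^jt_0$ and $B^j=B_{t_j/8}(Q+t_je_Q)$. The double of $B^j$ contains $B^{j+1}$, and its triple misses both cracks. As $|w|\le C$ there by \eqref{upper}, iteration of \eqref{three} gives $|w|\le C\varepsilon^{c\tau^j}$ on the double of $B^j$. The interior gradient estimate concludes the proof, with $b=\log\tau/\log(7/8)$.
\end{proof}

We set
\[
s=\frac1{132\,b},\qquad\omega(\varepsilon)=\big(\log(e+1/\varepsilon)\big)^{-s},\qquad\omega(0)=0.
\]

\begin{proposition}[Local stability]\label{local}
There is $d_0>0$ such that, if $\mathbf g$ is $\kappa$-admissible for $\sigma$ and $d=\dH(\sigma,\ts)\le d_0$, then $d\le C\omega(\varepsilon)$.
\end{proposition}
\begin{proof}
Put $t=(\log(e+1/\varepsilon))^{-1/(2b)}$; if $\varepsilon=0$, let $t>0$ be arbitrary. We must show that $d\le Ct^{1/66}$, and we may assume that $t$ is small. Proposition \ref{cauchy} gives
\begin{equation}\label{small}
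|\nabla(u-\tilde u)(Q+te_Q)|\le Ct.
\end{equation}

\emph{The edges.} Let $P\in\partial\sigma$ and $\delta=\dist(P,\partial\ts)$. If $\delta\ge2t$, we apply at $P+te_P$ the lower bound \eqref{lower} to $u$ and the upper bound \eqref{upper} to $\tilde u$. Together with \eqref{A1} and \eqref{small}, this gives
\[
c\kappa t^{-1/2}-C\le C\delta^{-1/2}+Ct.
\]
Hence $\delta\le Ct$ in all cases. By Lemma \ref{geom}, every point of $\partial\ts$ is near the origin of an edge chart of $\sigma$, in which both edges are graphs over the $x_2$ axis with slope less than one. It follows that
\begin{equation}\label{edges}
\dH(\partial\sigma,\partial\ts)\le Ct,\qquad |\varphi-\tilde\varphi|\le Ct\ \text{ for }|x_2|\le r_1/2\text{ in edge charts.}
\end{equation}
In particular, in any chart, $|\psi-\tilde\psi|\le Ct$ over the points of either edge in $B_{r_1/2}$.

\emph{The gap.} Put $\ell=t^{1/3}$. Let $x\in B_{r_1/4}$ in some chart of $\sigma$, with $r(x)>\ell$. We say that $x\in D$ if $x$ is an interior point of a vertical segment in $B_{r_1}$ that joins $\sigma$ to $\ts$. Such segments have length at most $2d$.

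This definition does not depend on the chart. Indeed, the vertical lines of two charts containing $x$ form an angle of at most $1/10$. Turn one line into the other about $x$. Its intersections with the two graphs move continuously and stay on opposite sides of $x$. They can leave the cracks only by crossing an edge. By \eqref{edges} this would imply $r(x)\le Ct<\ell$. For the same reason, in $\{r>\ell\}$ the set $D$ has no lateral boundary: it is bounded only by $\sigma$ and $\ts$.

Let $Q\in\ts\setminus\sigma$ with $r(Q)\ge\ell$. The limit of $(T\tilde u)n$ at $Q$ from the side of $e_Q$ is zero. By \eqref{small} and the last inequality in \eqref{upper}, applied to $u$ and $\tilde u$,
\begin{equation}\label{flux}
|Tu(Q)\,n|\le Ct+Ct^{1/2}/\ell\le Ct^{1/6}.
\end{equation}
Let $0\le\zeta\le1$ vanish near $\{r\le\ell\}$, equal one on $\{r\ge2\ell\}$, and satisfy $|\nabla\zeta|\le C/\ell$. Let $(\chi_a)$ be a partition of unity on the $2d$-neighbourhood of $\sigma$, subordinate to balls $B_{r_1/4}$ of charts. In each chart, integrate $Tu:\nabla(\chi_a\zeta u)$ by parts over the portions of $D$ where $\psi<x_3<\tilde\psi$ and where $\tilde\psi<x_3<\psi$. These are regions between Lipschitz graphs, and $u$ is $C^1$ up to each face on the support of $\zeta$. The boundary term on $\sigma$ vanishes, and the one on $\ts$ is controlled by \eqref{flux} and \eqref{upper}. Summing over $a$, we get
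\[
\Big|\int_DTu:\nabla(\zeta u)\Big|\le Ct^{1/6}.
\]
The set $\{\ell<r<2\ell\}$ has volume at most $C\ell^2$. By \eqref{upper}, the term containing $\nabla\zeta$ is at most $C\ell^{1/2}=Ct^{1/6}$. Therefore
\begin{equation}\label{gap}
\int_{D\cap\{r>2\ell\}}|Tu|^2\le Ct^{1/6}.
\end{equation}

\emph{Conclusion.} If $d\le100\ell$ there is nothing more to prove. Otherwise, let $Q$ be a point of one crack at distance $d$ from the other. If $r(Q)\le r_1/8$, use the chart at the nearest point of $\partial\sigma$, and otherwise the chart at the nearest point of $\sigma$. The vertical line through $Q$ meets the other crack: in the first case by \eqref{edges}, in the second because both edges are far away compared with $d$. Let $x^*$ be the midpoint of the resulting segment, whose length is at least $d$.

Over the projection of $B_{d/8}(x^*)$ we have $|\psi-\tilde\psi|\ge d/2$, so neither edge passes over it. Moreover $x^*$ is at distance at least $d/3$ from both graphs. Hence $B_{d/8}(x^*)\subset D\cap\{r>2\ell\}$. Every entry of $Tu$ solves a scalar elliptic equation with constant coefficients, namely the determinant of the system. The interior estimate, \eqref{A2} and \eqref{gap} now give
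\[
cd^8\le\sup_{B_{d/16}(x^*)}|Tu|^2\le Cd^{-3}\int_{B_{d/8}(x^*)}|Tu|^2\le Cd^{-3}t^{1/6},
\]
that is, $d\le Ct^{1/66}$.
\end{proof}

We come to the main results.

\begin{theorem}[Stability with two currents or one load]\label{main1}
Let $\mathbf g$ be the random loads \eqref{random}. For every $\eta\in(0,1)$ there is $C$, depending only on $\eta$ and the a priori data, with the following property. For each $\sigma\in\K$, with probability at least $1-\eta$,
\begin{equation}\label{stab}
\dH(\sigma,\ts)\le C\,\omega\big(\varepsilon(\sigma,\ts,\mathbf g)\big)\qquad\text{for all }\ts\in\K.
\end{equation}
In particular, \eqref{stab} holds almost surely with some finite constant.
\end{theorem}
\begin{proof}
We begin with an observation. Let $\mu(\sigma,\mathbf g)$ be lower semicontinuous, and almost surely positive for each $\sigma$. Then
\begin{equation}\label{dini}
\sup_{\sigma\in\K}\mathbb P\big(\mu(\sigma,\mathbf g)\le\lambda\big)\to0\qquad\text{as }\lambda\to0.
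\end{equation}
Indeed, if $\sigma_j\to\sigma$ and $\lambda_j\to0$, the indicators of the events $\{\mu(\sigma_j,\mathbf g)\le\lambda_j\}$ tend to zero almost surely, and $\K$ is compact.

By Corollary \ref{reg} and Proposition \ref{as}(i), this applies to $\mu=\min_{\partial\sigma}|k|$. So the probability that \eqref{A1} fails tends to zero with $\kappa$, uniformly in $\sigma$.

By Proposition \ref{unif}, at each $x\in\mathcal U\setminus\sigma$ some entry of $Tu(x)$ is Gaussian with variance at least $c$. Hence $\mathbb P(|Tu(x)|\le\lambda)\le C\lambda$. For $n\ge0$, the grid $2^{-n}\mathbb Z^3$ has at most $C8^n$ points in $\mathcal U\setminus\sigma$. Outside an event of probability at most $C\kappa\sum_n8^n16^{-n}$, we thus have $|Tu|\ge\kappa16^{1-n}$ at all these points, for all $n$. A ball of radius $\rho\in[2^{-n},2^{1-n})$ contains a point of the $n$th grid, and \eqref{A2} follows.

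We can now fix $\kappa$ such that, for every $\sigma$, the loads are $\kappa$-admissible with probability at least $1-\eta/2$. Let $d_0$ be given by Proposition \ref{local}, and put
\[
\mu(\sigma,\mathbf g)=\inf\{\varepsilon(\sigma,\ts,\mathbf g):\ \ts\in\K,\ \dH(\sigma,\ts)\ge d_0\}.
\]
By Proposition \ref{wp} and compactness, $\mu$ is lower semicontinuous and the infimum, when finite, is attained. By Theorem \ref{uniq} it is almost surely positive. By \eqref{dini} there is $\lambda>0$, independent of $\sigma$, such that $\mu>\lambda$ with probability at least $1-\eta/2$.

Suppose that both events occur. If $\varepsilon\le\lambda$, then $\dH(\sigma,\ts)<d_0$ and Proposition \ref{local} applies. If $\varepsilon>\lambda$, then \eqref{stab} holds with $C=\operatorname{diam}\Omega/\omega(\lambda)$.
\end{proof}

\begin{theorem}[Stability with fixed loads]\label{main2}
There are $N$ and $C$, depending only on the a priori data, such that for $\mathbf g=(f_1,\dots,f_N)$
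\[
\dH(\sigma,\ts)\le C\,\omega\big(\varepsilon(\sigma,\ts,\mathbf g)\big)\qquad\text{for all }\sigma,\ts\in\K.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{unif}, the loads $f_1,\dots,f_{N_0}$ are $\kappa$-admissible for every $\sigma$, with a fixed $\kappa$. Adding loads increases $\varepsilon$. So Proposition \ref{local} gives the estimate for $\dH(\sigma,\ts)\le d_0$ and all $N\ge N_0$, with $d_0$ independent of $N$.

It remains to find $N\ge N_0$ such that $\dH(\sigma,\ts)\ge d_0$ implies $\varepsilon\ge1/N$. If there were none, compactness would give two distinct cracks with the same data for every $f_i$. They would then have the same data for the loads \eqref{random} with $\bar g_j=0$, contrary to Theorem \ref{uniq}.
\end{proof}

\begin{remark}
Theorem \ref{main1} also covers elastic cracks filled with a fluid at a known pressure $p_0$, for which $(Tu)n=-p_0n$ on the faces. We use the reduction made for cavities in \cite{ABR}: add to $u$ the linear field with stress $p_0\mathbf I$. The sum solves \eqref{bvp} with load $g+p_0n$, and this changes only $\bar g_1$.
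\end{remark}

\subsection{Optimality}\label{sec:opt}
One current is never enough. Adding to $\sigma$ a small surface made of field lines of $\nabla u$ leaves $u$ unchanged. Some loads must also be excluded in Theorem \ref{main1}. The potentials $x_1,x_2$, and a uniaxial tension along $e_1$, are unaffected by every crack in a plane $x_3=\text{const}$.

Exponential instability for cracks in conductors was proved in \cite{DR} by the entropy method of Mandache \cite{Ma}. The following variant, in which counting is replaced by the Borsuk--Ulam theorem, covers both of our models.

\begin{proposition}
For suitable $r_0,E_0$, every family $\mathbf g$ of $q$ loads and every large $n$, there are $\sigma,\ts\in\K$ with $\dH(\sigma,\ts)\ge cn^{-2}$ and $\varepsilon\le C2^{-n}\|\mathbf g\|$. Here $c$ depends also on $q$. Hence \eqref{intro} cannot hold for all pairs with $s>2$.
\end{proposition}
\begin{proof}
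Assume that $0\in\Omega$. By analyticity we can fix $\rho$, with $B_{3\rho}\subset\Omega$, so that every solution $v$ in the uncracked body differs from its Taylor polynomial of degree $n$ by at most $C2^{-n}\|v\|_{H^1(\Omega)}$ in $C^1(B_{2\rho})$. These polynomials belong to the space $\mathcal P_n$ of polynomial solutions of degree at most $n$. Its elements are determined by their Cauchy data on $x_3=0$, so $\dim\mathcal P_n\le m(n+1)^2$.

In the disc of radius $\rho/2$ take more than $qm(n+1)^2$ bumps $\psi_l$ with disjoint supports, height $cn^{-2}$ and $|\nabla^2\psi_l|\le1$. For $\max|a_l|=1$, let $\sigma_a$ be the graph of $\sum a_l\psi_l$ over the closed disc of radius $\rho$. These cracks lie in a fixed class $\K$. For $h\in\mathcal X_\Gamma$, let $v$ be the solution with load $h$ and no crack. Green's formula gives
\[
\int_\Gamma h\cdot u^{\sigma_a}_{g_j}=\int_{\partial\Omega}g_j\cdot v+L_{a,j}(v),\qquad
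L_{a,j}(v)=\int_{\sigma_a}[u^{\sigma_a}_{g_j}]\cdot(Tv)n,
\]
with $n$ pointing upwards. The map $a\mapsto\big((L_{a,j}-L_{-a,j})|_{\mathcal P_n}\big)_{j\le q}$ is odd and continuous, so it has a zero by the Borsuk--Ulam theorem. For this $a$, only the Taylor remainder of $v$ contributes to $L_{a,j}(v)-L_{-a,j}(v)$. Taking the supremum over $\|h\|\le1$ gives $\varepsilon(\sigma_a,\sigma_{-a},\mathbf g)\le C2^{-n}\|\mathbf g\|$, while $\dH(\sigma_a,\sigma_{-a})\ge cn^{-2}$.
\end{proof}

\appendix
\section{The Half-Plane Crack}
The singular exponents at a crack are known for general systems \cite{CD}. We derive what we need with Stroh's formalism \cite{Ti}. In this appendix $(r,\theta)$ are polar coordinates in the $(y_1,y_3)$ plane.

Write $(Tu)e_a=\sum_bA_{ab}\partial_bu$. The matrix $A_{33}$ is positive definite. A function $u(y_1,y_3)$ solves the system in the slit plane if and only if there is $\chi$ with $\partial_1\chi=(Tu)e_3$ and $\partial_3\chi=-(Tu)e_1$. For $Y=(u,\chi)$ these equations read
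\[
\partial_3Y=\mathbf N\,\partial_1Y,
\]
where $\mathbf N$ is a real $2m\times2m$ matrix. By ellipticity it has no real eigenvalue. The condition on the faces says that $\chi$ is constant on each of them.

Let $\mathbf P_\pm$ be the spectral projections of $\mathbf N$ for the upper and lower half-planes. The matrix $\mathbf S=i(\mathbf P_+-\mathbf P_-)$ is real, and $\mathbf S^2=-\mathbf I$. Put $\mathbf Z=y_1\mathbf I+y_3\mathbf N$. With the principal branch of the power,
\begin{equation}\label{faces}
\mathbf Z^\lambda=|y_1|^\lambda e^{\pm\pi\lambda\mathbf S}\qquad\text{on the faces }\theta=\pm\pi.
\end{equation}
The lower left $m\times m$ block $\mathbf S_{21}$ is invertible. Indeed, if $\mathbf S_{21}k=0$, then $e^{\pm i\mathbf Z}\mathbf P_\pm(k,0)$ are solutions that are periodic in $y_1$, decay as $y_3\to+\infty$ and have $\chi=0$ on $y_3=0$. Their energy is zero, so they vanish, and $k=0$.

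We define $W_k$ as the first component of
\[
Y=\mathbf Z^{1/2}\mathbf S^{-1}(k,0),\qquad k\in\R^m.
\]
By \eqref{faces}, $Y=\pm|y_1|^{1/2}(k,0)$ on the faces. So $W_k$ is a solution in $\R^3\setminus\Pi$, and $[W_k]=2|y_1|^{1/2}k$.

\begin{theorem}\label{model}
Up to and including the faces,
\begin{equation}\label{W}
c|k|r^{-1/2}\le|\nabla W_k|\le C|k|r^{-1/2},\qquad\max_{|k|=1}|TW_k|\ge cr^{-1/2}.
\end{equation}
If $v$ is a solution in $B_\rho\setminus\Pi$ with $\|v\|_\rho\le C\rho^{5/4}$ for all $\rho\ge1$, then $v\in\mathcal V$.
\end{theorem}
\begin{proof}
We have $\partial_1Y=\frac12\mathbf Z^{-1/2}\mathbf S^{-1}(k,0)$, and $|\partial_1Y|$ is comparable to $|\nabla W_k|$. This proves the first bounds, and the last one in case (C). In case (E), choose a unit vector $k$ such that $\partial_3(W_k)_1=\partial_1(W_k)_3$ at the given point. Since $\partial_2W_k=0$, the gradient is there controlled by its symmetric part, and hence by $|TW_k|$.

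Next, let $v$ be a solution which is independent of $y_2$ and has polynomial growth. We use Kondrat'ev's theorem \cite[Chapters 5 and 6]{KMR}: a solution of a homogeneous elliptic boundary value problem with constant coefficients in an infinite plane angle, with at most power growth at the vertex and at infinity, is a finite sum of solutions of the form $r^\lambda\sum_j(\log r)^j\Theta_j(\theta)$.

Let $\lambda\ne0$. A homogeneous solution of degree $\lambda$ has $Y=\mathbf Z^\lambda Y_0$, since $Y$ solves a linear ordinary differential equation in $\theta$. The condition on the lower face gives $Y_0=e^{\pi\lambda\mathbf S}(k,0)$. The condition on the upper face then becomes
\[
\sin(2\pi\lambda)\,\mathbf S_{21}k=0.
\]
So $\lambda\in\frac12\mathbb Z$. Solutions with logarithms arise by differentiation in $\lambda$, and there are none because these zeros are simple. Finite energy at the vertex excludes $\lambda<0$, and leaves only constants for $\lambda=0$. The exponents $1/2$ and $1$ give the functions $W_k$ and linear functions. All other terms have degree at least $3/2$.

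Finally, let $v$ be as in the statement. Caccioppoli's inequality holds in $\R^3\setminus\Pi$, by Korn's inequality in the two half-spaces in case (E). Applied to difference quotients, it shows that each $\partial_2^jv$ is a solution with $\|\partial_2^jv\|_\rho\le C\rho^{5/4-j}$ for $\rho\ge1$. For $j=3$ the integral of the square over $B_\rho$ tends to zero as $\rho\to\infty$, so $\partial_2^3v=0$. The plane classification now gives first $\partial_2^2v=0$, and then that $\partial_2v$ is a constant $a$. The linear function $y_2a-y_3A_{33}^{-1}A_{32}a$ belongs to $\mathcal V$. Subtracting it from $v$ leaves a plane solution of growth at most $5/4$, which also belongs to $\mathcal V$.
\end{proof}

\end{document}
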